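# Uniqueness of limit models without towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** VanDieren proved that limit models of size $\mu$ are unique in a $\mu$-superstable abstract elementary class with amalgamation, provided that unions of chains of saturated models of size $\mu^+$ are saturated. We give a proof consisting of one short lemma and one club argument. It uses no towers and no symmetry. A separate argument shows that the hypothesis on unions always holds. In VanDieren's setting, superstability alone therefore implies uniqueness of limit models, symmetry, and continuity of reduced towers.

## 1. Results and previous work

As in [12], $\mathcal K$ is an abstract elementary class with amalgamation and joint embedding, $\mu\ge \mathrm{LS}(\mathcal K)$, and $\mathcal K$ has a model of size $\mu^+$.

A *universal chain* is an increasing chain of models of size $\mu$ in which each $M_{i+1}$ is universal over $M_i$. For a limit ordinal $\theta<\mu^+$, the union of a universal chain $\langle M_i:i<\theta\rangle$ is a *$(\mu,\theta)$-limit model over $M_0$*. Requiring the chain to be continuous changes nothing, since each term of limit index can be replaced by the union of its predecessors.

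The class is *$\mu$-superstable* if it is Galois-stable in $\mu$ and satisfies:

**(LC)** If $\langle M_i:i<\theta\rangle$ is a universal chain of limit length $\theta<\mu^+$ and $p$ is a type over its union, then $p$ does not $\mu$-split over some $M_i$.

In [12], (LC) is required only for chains of limit models. This is equivalent: between $M_i$ and $M_{i+1}$ lies a limit model over $M_i$, and these limit models form a universal chain with the same union. Continuity of non-splitting is also assumed in [12]. We do not need to assume it.

The remaining hypothesis is:

**(U)** The union of any increasing chain of saturated models of size $\mu^+$, of length less than $\mu^+$, is saturated.

**Theorem A** (VanDieren [12, Theorem 1]). *Suppose $\mathcal K$ is $\mu$-superstable and satisfies* (U). *Let $N\in\mathcal K_\mu$, and let $\theta_1,\theta_2<\mu^+$ be limit ordinals. If $M_\ell$ is a $(\mu,\theta_\ell)$-limit model over $N$ for $\ell=1,2$, then $M_1\cong_N M_2$.*

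### Previous work

VanDieren's proof uses the towers of Shelah and Villaveces [10]. It extends towers by directed limits and shows that reduced towers are dense and continuous. It then invokes the array of relatively full towers of Grossberg, VanDieren and Villaveces [5]. Continuity of reduced towers is derived from (U) in [12, Theorem 2] and shown to be equivalent to symmetry in [12, Theorem 3].

The simplest later treatment I know is Vasey's [15, §5], adapted to strictly stable classes by Beard and Mazari-Armida [3]. It starts from symmetry, and uses uniqueness of non-forking extensions, non-forking amalgamation, reduced towers and full towers. To obtain Theorem A from it, one must still derive symmetry from (U). Shelah's proof for good frames [8, II.4] also uses symmetry. Beard [2] remarks that some form of symmetry is assumed in all the positive results known to him.

Symmetry was known to follow from superstability together with tameness [14]. Property (U) was known from superstability in both $\mu$ and $\mu^+$ together with $\mu^+$-symmetry [13].

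### What is new

Section 3 proves Theorem A directly from the elementary facts of Section 2. We build one chain of saturated models of size $\mu^+$ and intersect it with a suitable submodel of size $\mu$. That submodel turns out to be a limit model of both required lengths.

Sections 4 and 5 are not needed for Theorem A. They prove the following strengthening.

**Theorem B.** *If $\mathcal K$ is $\mu$-superstable, then:*

1. (U) *holds, so any two limit models over the same $N\in\mathcal K_\mu$ are isomorphic over $N$;*
2. *$\mathcal K$ has symmetry for non-$\mu$-splitting over limit models;*
3. *every reduced tower of models of size $\mu$ is continuous.*

This contains the other two theorems of [12], since both sides of the equivalence in its Theorem 3 hold outright.

Vasey [15, §2] records as open whether superstability implies symmetry, and whether symmetry is needed for uniqueness of limit models. Theorem B answers both questions for classes with amalgamation. Vasey assumes amalgamation only in size $\mu$. Our proof also uses it in size $\mu^+$, and we make no claim about his more general setting.

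Some ingredients have precedents. Comparing filtrations of saturated models on a club appears in [8, II.7] and [9, §3]. Using Morley sequences to saturate a union of a chain goes back to Harnik [6] and Shelah; see [4] for tame classes. The minimal types in Section 4 adapt those of [7]. Corollary 3 is an analogue of Shelah's good$^+$ property, which is connected with (U) in [9, §3].

## 2. Preliminaries

From now on $\mathcal K$ is $\mu$-superstable. Fix $\mathfrak C\in\mathcal K$ such that every model of size at most $\mu^+$ embeds in $\mathfrak C$, and every isomorphism between $\mathcal K$-submodels of size at most $\mu^+$ extends to an automorphism of $\mathfrak C$. If $\mathcal K$ has arbitrarily large models, this is the usual monster model. Otherwise $\mathcal K$ has a maximal model, which has both properties by joint embedding and amalgamation.

A *model* now means a $\mathcal K$-submodel of $\mathfrak C$ of size $\mu$ or $\mu^+$. By coherence, inclusion between models agrees with $\prec_{\mathcal K}$. A model is *small* if it has size $\mu$. It is *saturated* if it has size $\mu^+$ and realizes all types over its small submodels. A map is *over $M$* if it fixes $M$ pointwise.

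For small $M$, the set $\mathrm{gS}(M)$ of types over $M$ is the set of orbits of elements under automorphisms over $M$. A small $M'\supseteq M$ is universal over $M$ exactly when every small model can be moved into $M'$ by an automorphism over $M$.

For small $N\subseteq M$, a type $p\in \mathrm{gS}(M)$ *does not split* (that is, $\mu$-split) over $N$ if
$$f(p\restriction A_1)=p\restriction A_2$$
whenever $f:A_1\cong A_2$ is an isomorphism over $N$ between models lying between $N$ and $M$. This property is preserved by restricting $p$ and by enlarging $N$.

We use three standard facts.

**Fact 1** ([8, II.1.16]). *If $\langle M_i:i<\mu\rangle$ is an increasing chain of small models and each $M_{i+1}$ realizes all types over $M_i$, then the union is universal over $M_0$.*

*Proof.* Let $A=\{c_i:i<\mu\}$ be a small model. Build increasing embeddings $f_i:M_i\to\mathfrak C$ with $f_0=\mathrm{id}$ and $c_i\in f_{i+1}(M_{i+1})$. Given $f_i$, extend it to an automorphism $g$. Since $\mathrm{tp}(g^{-1}(c_i)/M_i)$ is realized in $M_{i+1}$, we can choose $g$ with $g^{-1}(c_i)\in M_{i+1}$. Put $f_{i+1}=g\restriction M_{i+1}$. At limits, extend the union of the earlier maps arbitrarily. The inverse of an automorphism extending $\bigcup f_i$ moves $A$ into $\bigcup M_i$ over $M_0$. ∎

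By stability, every small $M$ therefore has a universal extension. One can be found inside any saturated $S\supseteq M$. So $S$ has a *filtration from $M$*: a continuous universal chain $\langle S^\alpha:\alpha<\mu^+\rangle$ with $S^0=M$ and union $S$.

Conversely, the union of any continuous universal chain of length $\mu^+$ starting at $M$ is saturated. Every model $L\supseteq M$ embeds in this union over $M$, by embedding a continuous resolution of $L$ step by step. In particular, every model is contained in a saturated one.

**Fact 2** (back and forth; [10, 1.3.6]). *Limit models over $N$ whose lengths have the same cofinality are isomorphic over $N$.*

Call $p\in\mathrm{gS}(M)$ *stationary over $N$* if $M$ is universal over $N$ and $p$ does not split over $N$.

**Fact 3** ([11, §I.4]). *If $p\in\mathrm{gS}(M)$ is stationary over $N$ and $A\supseteq M$ is small, then $p$ has a unique extension $p|A\in\mathrm{gS}(A)$ that does not split over $N$. No element of $A\setminus M$ realizes $p|A$.*

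*Proof.* Take an automorphism $f$ over $N$ with $f(A)\subseteq M$. A non-splitting extension $q$ must satisfy $f(q)=p\restriction f(A)$, which gives uniqueness. The type $q$ defined by this equation does not split over $N$. It extends $p$ because $f(p)=p\restriction f(M)$.

If $a\in A$ realizes $q$, then it also realizes $p\restriction f(A)=f(q)$, whose only realization is $f(a)$. So $a=f(a)\in M$. ∎

The base $N$ in the notation $p|A$ will be clear from context. By uniqueness, the types $p|A$ are compatible with restriction, and $f(p|A)=p|f(A)$ for automorphisms $f$ over $M$.

For any model $L\supseteq M$, write $a\models p|L$ if $a$ realizes $p|A$ for every small $A$ with $M\subseteq A\subseteq L$.

## 3. Proof of Theorem A

**Lemma 1.** *Let $p\in\mathrm{gS}(M)$ be stationary over $N$.*

(a) *If $a$ realizes $p$, there is a saturated $S\supseteq M$ with $a\models p|S$.*

(b) *For every model $L\supseteq M$ there is $b\models p|L$.*

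*Proof.* (a) We build a continuous universal chain $\langle M_\alpha:\alpha<\mu^+\rangle$ with $M_0=M$ and $a\models p|M_\alpha$. Its union is the required $S$.

Given $M_\alpha$, take $M'$ universal over $M_\alpha$ and $a'\models p|M'$. Some automorphism over $M_\alpha$ sends $a'$ to $a$. Let $M_{\alpha+1}$ be the image of $M'$.

At a limit $\alpha$, (LC) gives $\beta<\alpha$ such that $\mathrm{tp}(a/M_\alpha)$ does not split over $M_\beta$. Neither does $p|M_\alpha$. These two types agree on $M_{\beta+1}$, so they are equal by Fact 3.

(b) Take $a$ and $S$ as in (a), and an automorphism $f$ over $M$ with $f(L)\subseteq S$. Put $b=f^{-1}(a)$. ∎

**Proof of Theorem A.** By Fact 2, it suffices to find one model that is both a $(\mu,\theta_1)$-limit and a $(\mu,\alpha)$-limit over $N$, for some $\alpha$ with $\mathrm{cf}(\alpha)=\mathrm{cf}(\theta_2)$.

Let $\delta$ be the ordinal product $\mu\cdot\theta_1$, so $\delta<\mu^+$. We build an increasing chain $\langle S_i:i\le\delta\rangle$ of saturated models containing $N$. For each $S_i$ we fix a filtration $\langle S_i^\alpha:\alpha<\mu^+\rangle$ from $N$.

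Start with any saturated $S_0\supseteq N$. At limits take unions, which are saturated by (U). Suppose $S_i$ is given. For each $\beta<\mu^+$ and each $p\in\mathrm{gS}(S_i^{\beta+1})$ stationary over $S_i^\beta$, use Lemma 1(b) to choose
$$b_{i,\beta,p}\models p|S_i .$$
By stability there are at most $\mu$ such elements for each $\beta$. Let $S_{i+1}$ be a saturated model containing $S_i$ and all these elements.

For each $i<\delta$, the following hold for a club of limit ordinals $\alpha<\mu^+$:
$$S_i^\alpha=S_i\cap S_\delta^\alpha,\qquad\qquad b_{i,\beta,p}\in S_{i+1}^\alpha\ \text{ for all }\beta<\alpha\text{ and all }p.$$
Since $|\delta|\le\mu$, the intersection of these clubs is a club. Choose $\alpha$ in it with $\mathrm{cf}(\alpha)=\mathrm{cf}(\theta_2)$. The filtration of $S_\delta$ shows that $S_\delta^\alpha$ is a $(\mu,\alpha)$-limit over $N$. This model is also the union of the increasing chain $\langle S_i^\alpha:i<\delta\rangle$.

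We claim that $S_{i+1}^\alpha$ realizes every $q\in\mathrm{gS}(S_i^\alpha)$. By (LC), $q$ does not split over $S_i^\beta$ for some $\beta<\alpha$. Put $p=q\restriction S_i^{\beta+1}$. Then $q=p|S_i^\alpha$, so $b_{i,\beta,p}\in S_{i+1}^\alpha$ realizes $q$.

By Fact 1, $S^\alpha_{\mu\cdot(j+1)}$ is therefore universal over $S^\alpha_{\mu\cdot j}$ for every $j<\theta_1$. The chain $\langle S^\alpha_{\mu\cdot j}:j<\theta_1\rangle$, with its first term replaced by $N$, shows that $S_\delta^\alpha$ is a $(\mu,\theta_1)$-limit over $N$. ∎

## 4. Morley sequences

We now turn to Theorem B, so (U) is not assumed. We need one more standard fact.

**Fact 4** ([1, Chapter 11]). *An increasing sequence of types $r_n\in\mathrm{gS}(B_n)$, $n<\omega$, over small models has a common realization.*

*Proof.* Let $a_n$ realize $r_n$, and let $h_n$ be an automorphism over $B_n$ sending $a_{n+1}$ to $a_n$. Put $g_0=\mathrm{id}$ and $g_{n+1}=g_nh_n$. Then $g_n(a_n)=a_0$, and the maps $g_n\restriction B_n$ increase. If an automorphism $g$ extends their union, then $g^{-1}(a_0)$ realizes every $r_n$. ∎

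Fix $p\in\mathrm{gS}(M)$ stationary over $N$. A sequence $\langle b_\alpha:\alpha<\mu^+\rangle$ is *Morley* (for $p$) if there is an increasing chain of small models $M_\alpha\supseteq M$ such that
$$b_\alpha\models p|M_\alpha\qquad\text{and}\qquad b_\alpha\in M_{\alpha+1}.$$
By shrinking the models, we may take the chain to be continuous with $M_0=M$. Subsequences of length $\mu^+$, and images under automorphisms over $M$, are again Morley.

A sequence *lies in* a type if all its terms realize that type. *Almost all* means for all but at most $\mu$ indices.

**Lemma 2.** *For every Morley sequence $I$ and every small $A\supseteq M$, some term of $I$ realizes $p|A$.*

*Proof.* **Step 1: any two Morley sequences are conjugate over $M$.**

Build a Morley sequence $\langle b^*_\alpha\rangle$ with chain $\langle M^*_\alpha\rangle$ such that $M^*_{\alpha+1}$ is universal over a small model containing $M^*_\alpha$ and $b^*_\alpha$. Let $\langle b_\alpha\rangle$ be any Morley sequence, with a continuous chain $\langle M_\alpha\rangle$ starting at $M$. We construct increasing embeddings $f_\alpha:M_\alpha\to M^*_\alpha$ with $f_0=\mathrm{id}$ and $f_{\alpha+1}(b_\alpha)=b^*_\alpha$. At limits we take unions.

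Given $f_\alpha$, extend it to an automorphism $g$. Both $g(b_\alpha)$ and $b^*_\alpha$ realize $p|f_\alpha(M_\alpha)$, so we may assume $g(b_\alpha)=b_\alpha^*$. Compose with an automorphism that fixes $M^*_\alpha\cup\{b^*_\alpha\}$ pointwise and moves $g(M_{\alpha+1})$ into $M^*_{\alpha+1}$. Restricting to $M_{\alpha+1}$ gives $f_{\alpha+1}$.

Finally, extend $\bigcup f_\alpha$ to an automorphism of $\mathfrak C$. It sends $\langle b_\alpha\rangle$ to $\langle b^*_\alpha\rangle$.

**Step 2: every Morley sequence lies in a type $r$, over a small model, with the following property.**

> $(*)$ For each small $D$ there is a single type over $D$ that is realized by almost all terms of every Morley sequence lying in $r$.

Property $(*)$ is preserved by automorphisms over $M$. So, by Step 1, it suffices to find one Morley sequence lying in such a type.

Call a type over a small model *wide* if some Morley sequence lies in it. A type realized by $\mu^+$ terms of a Morley sequence is wide. Hence, by stability, almost all terms of a Morley sequence have wide type over any given small model. In particular, a wide type has a wide extension to every larger small model.

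There is a wide type $s\in\mathrm{gS}(B)$ none of whose wide extensions splits over $B$. Otherwise, starting from $p$, we could build increasing wide types $r_n\in\mathrm{gS}(B_n)$ such that $r_{n+1}$ splits over $B_n$. Extending further at each step, we could make $B_{n+1}$ universal over $B_n$. The type over $\bigcup B_n$ of a common realization, given by Fact 4, would contradict (LC).

Let $r$ be a wide extension of $s$ to a model $B'$ universal over $B$. By Fact 3, $r$ has exactly one wide extension to each small $D\supseteq B'$. This proves $(*)$ for such $D$. The general case follows by enlarging $D$ and restricting.

**Step 3: the contradiction.**

Suppose the lemma fails for one Morley sequence. By Step 1 it fails for every Morley sequence, with a suitable $A$. We recursively choose, for $\xi<\mu^+$, increasing models $L_\xi\supseteq M$, Morley sequences $I_\xi$, and small models $A_\xi\supseteq M$ such that:

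- $L_\xi$ contains $I_\eta$ and $A_\eta$ for all $\eta<\xi$;
- every term $b$ of $I_\xi$ satisfies $b\models p|L_\xi$;
- no term of $I_\xi$ realizes $p|A_\xi$.

To build $I_\xi$ together with its chain $\langle M_\alpha\rangle$, choose its $\alpha$-th term by applying Lemma 1(b) to a model containing $L_\xi\cup M_\alpha$.

A *transversal* is a sequence $\langle c_\xi:\xi<\mu^+\rangle$ in which each $c_\xi$ is a term of $I_\xi$. Every transversal is Morley, as witnessed by increasing small models $M_\xi\subseteq L_\xi$ containing $M\cup\{c_\eta:\eta<\xi\}$. Fix a transversal $J=\langle c_\xi\rangle$. By Step 2, it lies in a type $r$ satisfying $(*)$.

*Some $I_\xi$ lies in $r$.* Otherwise, choose from each $I_\xi$ a term $d_\xi$ not realizing $r$. Form the transversal that uses $c_\xi$ at even indices and $d_\xi$ at odd indices. It has $\mu^+$ terms that realize $r$ and $\mu^+$ terms that do not. But Step 2, applied to this transversal, says that almost all its terms have the same type over the domain of $r$.

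Fix such a $\xi$. By $(*)$, one type over $A_\xi$ is realized by almost all terms of both $I_\xi$ and $J$. This type is $p|A_\xi$, because $c_\eta\models p|A_\xi$ for all $\eta>\xi$. But no term of $I_\xi$ realizes $p|A_\xi$, a contradiction. ∎

**Corollary 3.** *A type that is stationary over $N$ is realized in every saturated model containing $N$.*

*Proof.* Let $q\in\mathrm{gS}(A)$ be stationary over $N$, and let $S\supseteq N$ be saturated. Choose a small $M\subseteq S$ universal over $N$. Extending $q$ by Fact 3, we may assume $M\subseteq A$. Then $p=q\restriction M$ is stationary over $N$, and $q=p|A$. By saturation, we can build a Morley sequence for $p$ inside $S$. By Lemma 2, one of its terms realizes $q$. ∎

## 5. Proof of Theorem B

### (1) Unions of saturated models

Let $\langle S_i:i<\delta\rangle$ be an increasing chain of saturated models, with $\delta<\mu^+$ a limit ordinal. Let $A\subseteq\bigcup S_i$ be small, and let $b\in\mathfrak C$. We must realize $\mathrm{tp}(b/A)$ in $\bigcup S_i$.

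Since each $S_i$ is saturated, we can choose a universal chain $\langle M_i:i<\delta\rangle$ with $A\cap S_i\subseteq M_i\subseteq S_i$. Its union $M$ contains $A$. By (LC), $\mathrm{tp}(b/M)$ is stationary over some $M_i$. By Corollary 3 it is realized in $S_i$.

This proves (U). Uniqueness of limit models now follows from Theorem A. ∎

### (2) Symmetry

Symmetry, as defined in [12], is the following statement about small models.

> Suppose $M$ is universal over $M_0$, $M_0$ is a limit model over $N$, and $a\in M\setminus M_0$. Suppose $\mathrm{tp}(a/M_0)$ does not split over $N$, and $\mathrm{tp}(b/M)$ is non-algebraic and does not split over $M_0$. Then there is a limit model $M^b$ over $M_0$, containing $b$, such that $\mathrm{tp}(a/M^b)$ does not split over $N$.

The type $p=\mathrm{tp}(a/M_0)$ is stationary over $N$. Lemma 1(a) gives a saturated $S\supseteq M_0$ with $a\models p|S$. The type $\mathrm{tp}(b/M)$ is stationary over $M_0$, so it is realized in $S$ by Corollary 3. Moving $S$ by an automorphism over $M$, which fixes $a$ and $M_0$, we may assume $b\in S$.

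Take a filtration of $S$ from $M_0$ and a limit ordinal $\alpha$ with $b\in S^\alpha$. Then $M^b=S^\alpha$ is as required. ∎

### (3) Reduced towers

We recall the definitions from [12]. A *tower* consists of an increasing chain $\langle M_i:i<\gamma\rangle$ of small limit models, together with elements $a_i\in M_{i+1}\setminus M_i$ and small models $N_i$ for $i+1<\gamma$. Each type $p_i=\mathrm{tp}(a_i/M_i)$ is required to be stationary over $N_i$. Necessarily $\gamma\le\mu^+$.

An *extension* is a tower $\langle M'_i:i<\gamma\rangle$ with the same $a_i$ and $N_i$, in which each $M'_i$ is equal to or universal over $M_i$. The tower is *reduced* if every extension satisfies $M'_i\cap\bigcup_k M_k=M_i$ for all $i$.

Given a tower, we build an increasing *continuous* chain of saturated models $\langle S_i:i<\gamma\rangle$ and increasing embeddings $f_i:M_i\to S_i$ such that
$$f_{i+1}(a_i)\models f_i(p_i)|S_i .$$

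- Start with $f_0=\mathrm{id}$ and any saturated $S_0\supseteq M_0$.
- Given $f_i$ and $S_i$, Lemma 1(b) gives $c\models f_i(p_i)|S_i$. Extend $f_i$ to an automorphism sending $a_i$ to $c$, and let $f_{i+1}$ be its restriction to $M_{i+1}$. Take a saturated $S_{i+1}\supseteq S_i\cup f_{i+1}(M_{i+1})$.
- At a limit $i$, the model $S_i=\bigcup_{k<i}S_k$ is saturated by (U). So $\bigcup_{k<i}f_k$ extends to an embedding $f_i:M_i\to S_i$.

Pull the $S_i$ back by an automorphism extending $\bigcup f_i$. We then have $M_i\subseteq S_i$ and $a_i\models p_i|S_i$.

Now suppose the tower is reduced. Let $\delta<\gamma$ be a limit ordinal and let $b\in M_\delta$. By continuity of $\langle S_i\rangle$, we have $b\in S_j$ for some $j<\delta$. Recursively choose $M'_i\subseteq S_i$ to be a limit model over a small model that contains $M_i$, all earlier $M'_k$, and also $b$ when $i=j$.

Then $a_i\models p_i|M'_i$, and $a_i\notin M'_i$ by Fact 3. So $\langle M'_i\rangle$ is an extension of the tower. Since the tower is reduced, $b\in M'_j\cap M_\delta\subseteq M_j$. Hence $M_\delta=\bigcup_{j<\delta}M_j$. ∎

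This last argument uses Section 4 only through (U), so it is also a direct proof of [12, Theorem 2].

## References

1. J. T. Baldwin, *Categoricity*, University Lecture Series 50, AMS, 2009.
2. J. Beard, *Long limit models are isomorphic assuming a splitting-like relation*, arXiv:2511.18665.
3. J. Beard and M. Mazari-Armida, *On the spectrum of limit models*, arXiv:2503.11605.
4. W. Boney and S. Vasey, *Chains of saturated models in AECs*, Arch. Math. Logic 56 (2017); arXiv:1503.08781.
5. R. Grossberg, M. VanDieren and A. Villaveces, *Uniqueness of limit models in classes with amalgamation*, Math. Log. Quart. 62 (2016); arXiv:1507.02118.
6. V. Harnik, *On the existence of saturated models of stable theories*, Proc. Amer. Math. Soc. 52 (1975).
7. S. Shelah, *Categoricity for abstract classes with amalgamation*, Ann. Pure Appl. Logic 98 (1999).
8. S. Shelah, *Classification Theory for Abstract Elementary Classes*, College Publications, 2009.
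9. S. Shelah and S. Vasey, *Abstract elementary classes stable in $\aleph_0$*, Ann. Pure Appl. Logic 169 (2018); arXiv:1702.08281.
10. S. Shelah and A. Villaveces, *Toward categoricity for classes with no maximal models*, Ann. Pure Appl. Logic 97 (1999).
11. M. VanDieren, *Categoricity in abstract elementary classes with no maximal models*, Ann. Pure Appl. Logic 141 (2006).
12. M. VanDieren, *Superstability and symmetry*, Ann. Pure Appl. Logic 167 (2016); arXiv:1507.01990.
13. M. VanDieren, *Symmetry and the union of saturated models in superstable abstract elementary classes*, Ann. Pure Appl. Logic 167 (2016); arXiv:1512.01786.
14. M. VanDieren and S. Vasey, *Symmetry in abstract elementary classes with amalgamation*, Arch. Math. Logic 56 (2017); arXiv:1508.03252.
15. S. Vasey, *The categoricity spectrum of large abstract elementary classes*, Selecta Math. 25 (2019); arXiv:1805.04068.
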